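# Stable conjugacy in the plane Cremona group: fixed curves and isogenies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc proved that a finite cyclic subgroup of the plane Cremona group is determined up to conjugacy by its action on the curves of positive genus fixed by its elements. We show that this invariant survives in all higher Cremona groups, up to isogeny in genus one. It follows that Blanc's invariant classifies cyclic subgroups up to *stable* conjugacy, outside ten one-parameter families of order at most 6. Stable conjugacy also implies conjugacy for every finite subgroup in which a nontrivial element fixes a curve of genus at least 3. The isogenies do occur: two involutions fixing elliptic curves are stably conjugate if and only if the curves are related by an isogeny of odd degree. This completes the stable classification of involutions.

## 1. Introduction

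We work over $\mathbb C$. Let $\mathrm{Cr}_n=\mathrm{Bir}(\mathbb P^n)$, and embed $\mathrm{Cr}_2$ in $\mathrm{Cr}_{2+r}$ by acting trivially on $r$ new variables. Two elements or subgroups of $\mathrm{Cr}_2$ are *stably conjugate* if they are conjugate in some $\mathrm{Cr}_{2+r}$. An element is *de Jonquières* if it preserves a pencil of rational curves.

A finite subgroup $G\subset \mathrm{Cr}_2$ acts regularly on some smooth projective rational surface $X$. The *inertia group* $I_C$ of an irreducible curve $C\subset X$ is its pointwise stabiliser. Let $F(X)=F(G)$ be the disjoint union of the curves of positive genus with $I_C\neq1$. It is a smooth $G$-curve, independent of the model $X$. For $G=\langle g\rangle$ we write $F(g)$ for this curve with the action of $g$. It carries the same information as Blanc's invariant $\mathrm{NFCA}(g)$.

### Known results

An element of prime order fixes at most one curve of positive genus [BB, dF]. Building on these papers and on [DI], Blanc proved the following.

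**Blanc's theorem** [Bl, Theorem 1].

1. *Two cyclic subgroups of $\mathrm{Cr}_2$ of the same finite order are conjugate if and only if $F(g)\cong F(g')$ for some generators $g,g'$.*
2. *Two de Jonquières elements $g,g'$ of the same finite order are conjugate if and only if $F(g)\cong F(g')$.*

Ordinary conjugacy of non-cyclic groups is studied in [DI, PSY, CTZ].

Stable conjugacy is less well understood. A curve $C$ of positive genus cannot be contracted by a birational map of smooth surfaces, but the divisor $C\times\mathbb P^r$ is ruled, so this argument is lost after stabilisation. Bogomolov and Prokhorov [BP] showed that $H^1(G,\operatorname{Pic}X)\cong(\mathbb Z/p)^{2\gamma}$ when $G$ has prime order $p$ and fixes a curve of genus $\gamma>0$. Hence the *genus* is a stable invariant. Shinder [Sh] interpreted this group as equivariant cohomology, and it is studied for general $G$ in [P, KT, PZ]. This invariant is discrete. It does not distinguish two Geiser involutions, or a Geiser involution from a de Jonquières involution of genus 3.

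In the other direction, some non-linearisable groups are stably linearisable; see [TZ] for a recent example. To my knowledge, no pair of stably conjugate but non-conjugate finite cyclic subgroups of $\mathrm{Cr}_2$ was known.

### New results

**Theorem A.** *Let a finite group $G$ act faithfully on smooth projective rational surfaces $X$ and $X'$. Suppose that $X\times\mathbb P^r$ and $X'\times\mathbb P^r$ are $G$-birational, with trivial action on $\mathbb P^r$. Then some $G$-equivariant rational map $f\colon X\dashrightarrow X'$ induces a finite morphism $F(X)\to F(X')$ that is bijective on components.*

*Corresponding components $C,C'$ have the same genus and the same inertia group. The map $C\to C'$ is an isomorphism in genus at least $2$, and has degree prime to $|I_C|$ in genus $1$.*

**Theorem B.** *Let $G\subset\mathrm{Cr}_2$ be a finite subgroup such that $F(G)$ has a component of genus at least $2$. Assume that $G$ contains no Klein four-group whose involutions fix curves of genera $2,1,1$; this is automatic if $G$ is cyclic or if $F(G)$ has a component of genus at least $3$. Then every subgroup of $\mathrm{Cr}_2$ stably conjugate to $G$ is conjugate to $G$.*

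Call a finite cyclic group $G$ *exceptional* if all components of $F(G)$ have genus 1 and, on at least one of them, a generator multiplies the holomorphic 1-form by $\pm1$. The exceptional groups form ten one-parameter families of order at most 6, listed in §7. The next two theorems are stable versions of the two parts of Blanc's theorem.

**Theorem C.** *Let $G,G'\subset\mathrm{Cr}_2$ be cyclic of order $n$. If $G$ is not exceptional, for instance if $n\ge7$, the following are equivalent:*

1. *$G$ and $G'$ are stably conjugate;*
2. *$G$ and $G'$ are conjugate;*
3. *$F(g)\cong F(g')$ for some generators $g,g'$.*

*If $G$ is exceptional, its stable class contains at most countably many conjugacy classes.*

Say that $g$ has *translation type* if it has order 4 and $g^2$ fixes an elliptic curve on which $g$ has no fixed point.

**Theorem D.** *Let $g,g'$ be de Jonquières elements of the same finite order, with $g$ not of translation type. They are stably conjugate if and only if one of the following holds:*

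- *$F(g)$ and $F(g')$ are empty;*
- *$F(g)$ and $F(g')$ are curves of the same genus, and there is an equivariant morphism $F(g)\to F(g')$ of odd degree.*

*In that case they are conjugate in $\mathrm{Cr}_8$, and in $\mathrm{Cr}_6$ if they are involutions.*

**Corollary E.** *Two involutions in $\mathrm{Cr}_2$ are stably conjugate if and only if they are conjugate, or they fix elliptic curves related by an isogeny of odd degree. The stable class of an involution fixing an elliptic curve contains infinitely many conjugacy classes.*

Theorem D settles two of the ten exceptional families. For the other eight, Theorem A gives a necessary isogeny condition, and I do not know whether it is sufficient. I also do not know whether the four-group hypothesis in Theorem B is needed.

## 2. Proof of Theorem A

We use Borel equivariant cohomology with integer coefficients, following Shinder's interpretation [Sh] of the invariant of [BP]. The new point is to use its functoriality for maps from curves. If $f$ is a rational map from $X$ to a projective variety and $C\subset X$ is a smooth curve, then $f$ restricts to a morphism on $C$, which we denote by $f_C$.

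By equivariant elimination of indeterminacy [RY], there is a sequence of blow-ups $Y\to X'\times\mathbb P^r$ in smooth $G$-invariant centres such that the birational map $Y\to X\times\mathbb P^r$ is a morphism. Let $q\colon Y\to X$ and $q'\colon Y\to X'$ be the projections. Restrict the inverse of $Y\to X\times\mathbb P^r$ to $X\times\{t\}$, with $t$ general. This gives an equivariant rational section $s$ of $q$. Put $f=q'\circ s$.

Let $C$ be a component of $F(X)$, and let $H\subset I_C$ have prime order $p$. If $H$ acts trivially on a disjoint union $Z$ of points and smooth projective curves, the Künneth formula gives
$$H^3_H(Z)=H^1(Z)\otimes H^2(BH)=H^1(Z)\otimes\mathbb Z/p, \tag{2.1}$$
functorially in $Z$. We need two further facts.

**(a)** *The group $H^3_H(X)$ is torsion and surjects onto $H^3_H(C)$.*

It is torsion because $H^3(X,\mathbb Q)=0$. The group $H$ acts freely on $U=X\setminus X^H$, and $U/H$ is a connected oriented 4-manifold. So there is an exact sequence
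$$H^3_H(X)\to H^3_H(X^H)\to H^4_H(X,X^H)=H^4_c(U/H)\cong\mathbb Z .$$
The middle group is finite by (2.1), so the first map is onto. Finally, $C$ is a connected component of $X^H$.

**(b)** *Every torsion class in $H^3_H(Y)$ is pulled back from $X'$.*

We have $H^3_H(X'\times\mathbb P^r)=H^3_H(X')$, since $H^1_H(X')=0$. Blowing up a smooth invariant centre $Z$ of codimension at least 2 adds a direct summand $H^1_H(Z)$ to $H^3_H$. This is the usual blow-up formula applied to the Borel construction. A first integral cohomology group is torsion-free, which proves (b).

Now let $\eta\in H^3_H(C)$. By (a), it is the restriction of a torsion class $a\in H^3_H(X)$. By (b), $q^*a=q'^*a'$ for some $a'\in H^3_H(X')$. Since $q\circ s_C$ is the inclusion of $C$,
$$\eta=s_C^*q^*a=f_C^*a'.$$
The map $f_C$ takes values in a connected component $C'$ of $X'^H$, which is a point or a smooth curve. By (2.1), the map
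$$f_C^*\colon H^1(C')\otimes\mathbb Z/p\longrightarrow H^1(C)\otimes\mathbb Z/p$$
is therefore surjective.

Hence $C'$ is a curve of genus at least that of $C$, and $f_C$ is nonconstant. By Hurwitz's formula the genera are equal, and $f_C$ is an isomorphism if they are at least 2. In genus 1, the degree of $f_C$ is the determinant of $f_C^*$ on $H^1$, so it is prime to $p$. This holds for each prime $p$ dividing $|I_C|$.

Equivariance gives $I_C\subset I_{C'}$. The same construction in the opposite direction sends $C'$ to a curve $C''\subset X$ of positive genus with $I_{C'}\subset I_{C''}$. Since $H$ fixes only one such curve, $C''=C$. Thus $I_C=I_{C'}$, and by symmetry $C\mapsto C'$ is a bijection. ∎

## 3. Models

Every finite subgroup of $\mathrm{Cr}_2$ acts on a del Pezzo surface or on a conic bundle [DI]. We collect the facts needed in each case.

Let $X\to B\cong\mathbb P^1$ be a $G$-equivariant fibration whose generic fibre is a smooth conic. Put $K=\mathbb C(B)$, and let $N$ be the kernel of the action on $B$. By Tsen's theorem, $N\subset\mathrm{PGL}_2(K)$. Let $\delta\colon N\to K^*/K^{*2}$ be the determinant.

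An element of $N$ of order greater than 2 has two fixed points with distinct multipliers $\zeta^{\pm1}\in\mathbb C$. These points are therefore defined over $K$, so the element is diagonalisable and has $\delta=1$.

An involution $\tau\in N$ is conjugate to $y\mapsto p/y$, where $p$ represents $\delta(\tau)$. It fixes the bisection $C_\tau=\{y^2=p\}$. The branch locus $\Delta_\tau\subset B$ of this bisection determines $\delta(\tau)$. A curve of positive genus is neither a section nor a component of a fibre, so we obtain the following.

**Lemma 3.1.** *Every component of $F(X)$ is a bisection $C_\tau$, with $\tau\in N$ an involution, and has inertia group $\langle\tau\rangle$.* ∎

The next lemma is due to Blanc for cyclic groups [Bl, §3], and we use his method.

**Lemma 3.2.** *Let $X\to B$ and $X'\to B$ be two such fibrations over the same $G$-curve, with $N=\langle\sigma\rangle$ of order $2$. Suppose that $C_\sigma$ and $C'_\sigma$ are irreducible and $G$-isomorphic over $B$. Then $X$ and $X'$ are $G$-birational over $B$.*

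*Proof.* Put $K_1=\mathbb C(C_\sigma)$. Identify both generic fibres with the projective line of the $K$-vector space $K_1$, so that both bisections become the zero locus of the norm form, compatibly with the given isomorphism. The automorphisms of the generic fibre that fix this locus pointwise form the group $T=K_1^*/K^*$.

The two actions of $G$ agree on the bisection, so they differ by a cocycle with values in $T$. The group $T$ has a unique involution, so the cocycle is trivial on $\sigma$ and comes from $\bar G=G/\langle\sigma\rangle$. Since $\bar G$ acts faithfully on $K$, the outer terms of the exact sequence
$$H^1(\bar G,K_1^*)\to H^1(\bar G,T)\to H^2(\bar G,K^*)$$
vanish by Hilbert's Theorem 90 and Tsen's theorem. Hence an element of $T$ conjugates one action to the other. ∎

**Lemma 3.3.** *Let $X$ be a del Pezzo surface, and let $C$ be a curve of genus at least $2$ fixed by a nontrivial automorphism of finite order. Let $I$ be the inertia group of $C$ in $\operatorname{Aut}X$. Then one of the following holds:*

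1. *$K_X^2=2$, $I$ is generated by the Geiser involution, and $C$ is a plane quartic;*
2. *$K_X^2=1$, $I$ is generated by the Bertini involution, and $C$ is non-hyperelliptic of genus $4$;*
3. *$X=\{w^2=z^3+L_6(x,y)\}$, $|I|=3$, and $C=\{z=0\}$ has genus $2$.*

*The curve $C$ is invariant under $\operatorname{Aut}X$. For two pairs of the same type, every isomorphism $C\to C'$ extends to an isomorphism $X\to X'$.*

*Proof.* The genus of $C$ equals $h^0(K_X+C)$, so no nonzero anticanonical section vanishes on $C$. An element of $I$ acts by a scalar on $-K_X|_C$, and hence on $H^0(-K_X)$. This excludes $K_X^2\ge3$ and gives (1) if $K_X^2=2$.

If $K_X^2=1$, write $X$ as $w^2=z^3+zL_4(x,y)+L_6(x,y)$. An element of $I$ preserves each anticanonical curve, so it has the form $(w,z)\mapsto(\mu^3w,\mu^2z)$. Thus $C=\{w=0\}$ and $\mu^2=1$, or $C=\{z=0\}$ and $\mu^3=1$. The second case forces $L_4=0$. These are (2) and (3). In each case $C$ is canonically attached to $X$.

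The surface is a cyclic cover of, respectively, the plane containing the canonical curve, the unique quadric cone containing it, or the plane $\mathbb P(1,1,3)$ given by the generators of the canonical ring. The branch curve is $C$. An isomorphism $C\to C'$ extends to these ambient surfaces and lifts to the covers. ∎

## 4. Proof of Theorem B

Identify the two subgroups by a stable conjugation. We get two actions $\rho,\rho'$ of $G$, on surfaces $X,X'$, each a del Pezzo surface or a conic bundle. We must show that their images are conjugate.

Let $f$ be given by Theorem A. Its image contains a curve of positive genus, so it can be transported to any birational models of $X$ and $X'$. It induces isomorphisms $C\to C'$ on the components of genus at least 2.

If $X$ is a del Pezzo surface, Lemmas 3.1 and 3.3 show that $X'$ is a del Pezzo surface of the same type. The equivariant isomorphism $C\to C'$ extends to $X\to X'$. The group $I$ has prime order, so $\rho(G)$ contains it and is the full preimage of its image in $\operatorname{Aut}C$. The same holds for $\rho'(G)$. So the two subgroups are conjugate.

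We may now assume that $X\to B$ and $X'\to B'$ are conic bundles, with kernels $N$ and $N'$.

### 4.1. The kernel

Let $\Sigma\subset G$ be the nonempty set of involutions fixing a curve of genus at least 2. It is the same for both actions, and lies in $N\cap N'$.

Since $\delta$ is nontrivial on $\Sigma$, the group $N$ is not generated by elements of order greater than 2. By the classification of finite subgroups of $\mathrm{PGL}_2$, it has order 2, or is a four-group, or is dihedral of order $2m$ with $m\ge3$. In the last case $\delta$ is trivial on rotations, so $\Sigma$ is the set of all reflections.

In the first and last cases $\Sigma$ generates $N$, so $N\subset N'$. If $N$ is a four-group and $\sigma\in\Sigma$, then $N$ acts on $C_\sigma$ through the hyperelliptic involution. It does the same on $C'_\sigma$, so again $N\subset N'$. By symmetry, $N=N'$.

This description also justifies the remark in the statement of Theorem B. A four-group with genera $2,1,1$ can occur only in the conic bundle case, where it must equal $N$. Then $F(G)$ has no component of genus at least 3.

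For $\sigma\in\Sigma$, the isomorphism $C_\sigma\to C'_\sigma$ descends to an isomorphism $\psi_\sigma\colon B\to B'$, because the hyperelliptic pencil is unique. We have
$$\psi_\sigma(\Delta_\sigma)=\Delta'_\sigma,\qquad \psi_{g\sigma g^{-1}}=g\psi_\sigma g^{-1}\quad(g\in G). \tag{4.1}$$
If $|N|=2$, then $\sigma$ is central and Lemma 3.2 finishes the proof. In the other cases we have to compare the maps $\psi_\sigma$.

### 4.2. Fixed points of four-groups

Let $V=\{1,\sigma_1,\sigma_2,\sigma_3\}\subset N$ be a four-group. Diagonalising $V$ on the anticanonical model of the generic fibre gives the conic
$$\delta(\sigma_1)x_1^2+\delta(\sigma_2)x_2^2+\delta(\sigma_3)x_3^2=0, \tag{4.2}$$
where $\sigma_i$ changes the sign of $x_i$.

This conic has a smooth $V$-model $\sum a_ix_i^2=0$ in a $\mathbb P^2$-bundle over $B$. Here the $a_i$ are binary forms of degrees $d_i$ of the same parity, and $a_1a_2a_3$ is squarefree. We call it the *standard model*. For $\{i,j,k\}=\{1,2,3\}$ it has the following properties.

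- The curves with nontrivial inertia in $V$ are the components of the curves $C_i=\{x_i=0\}$.
- The bisection $C_i$ is branched at the $d_j+d_k$ zeros of $a_ja_k$.
- The $V$-fixed points are the singular points of the fibres. The $d_k$ points over $\{a_k=0\}$ form $C_i\cap C_j$, and do not lie on $C_k$.

**Lemma 4.1.** *Let $f$ be a $V$-equivariant rational map between standard models. Let $P\in C_i\cap C_j$, and let $E_P$ be the exceptional curve of the blow-up of $P$. Suppose that $P'=f_{C_i}(P)$ lies on no rational curve with nontrivial inertia in $V$. Then $f$ contracts $E_P$ to $P'$, and $f_{C_j}(P)=P'$.*

*Proof.* Resolve $f$ by blowing up $V$-orbits, starting with $P$. At any $V$-fixed point, one element of $V$ acts as $-1$ on the tangent space. So the exceptional curve over such a point has nontrivial inertia.

On the resolution, $C_i$ and $C_j$ are joined over $P$ by a chain of rational curves that includes $E_P$. Every member of this chain arises by blowing up a node of the previous chain, which is a $V$-fixed point. Hence every member maps to a point or to a rational curve with nontrivial inertia. By induction along the chain, all members map to $P'$. ∎

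### 4.3. The case where $N$ is a four-group

Use standard models for $V=N$, numbered so that $d_1\le d_2\le d_3$. Then $\sigma_1\in\Sigma$, so $d_2+d_3\ge6$ and $d_3\ge3$. Put $\psi=\psi_{\sigma_1}$.

**Claim.** *The map $\psi$ is $G$-equivariant, and $\psi(\Delta_{\sigma_i})=\Delta'_{\sigma_i}$ for all $i$.*

*First suppose that $d_1+d_3\ge6$*, so that $\sigma_2\in\Sigma$. If $C_3$ has positive genus, then so does $C_3'$, and Lemma 4.1 applies to all $d_3$ points of $C_1\cap C_2$. Otherwise $d_1+d_2\le2$ and $d_1'+d_2'\le2$. Then $d_3\ge5$, and at most two $V$-fixed points lie on $C_3'$.

Since $f_{C_1}$ is injective, in both cases the lemma applies to at least three points of $C_1\cap C_2$. So $\psi_{\sigma_1}$ and $\psi_{\sigma_2}$ agree at three points and are equal. If $\sigma_3$ is conjugate to $\sigma_1$ in $G$, then $d_1=d_2=d_3$, and the same argument gives $\psi_{\sigma_3}=\psi$. The claim follows from (4.1), since $\Delta_{\sigma_3}$ is the symmetric difference of $\Delta_{\sigma_1}$ and $\Delta_{\sigma_2}$.

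*Now suppose that $d_1+d_3\le4$.* Then $(d_1,d_2,d_3)$ is $(1,3,3)$, $(0,4,4)$ or $(0,2,4)$. The first triple gives the excluded genera $2,1,1$. For the other two, comparing genera shows that $d_i'=d_i$. Also $\Sigma=\{\sigma_1\}$, so $\psi$ is equivariant.

It remains to show that $f_{C_1}^{-1}(C_1'\cap C_2')=C_1\cap C_2$. Both sets consist of four $V$-fixed points. If they differ, some $P\in C_1\cap C_3$ has image $P'=f_{C_1}(P)$ outside $C_3'$. Lemma 4.1 then gives $f_{C_3}(P)=P'$.

If $d_2=4$, then $C_3$ is elliptic and maps onto $C_3'$, a contradiction. If $d_2=2$, then $C_3$ is irreducible and rational, so it is contracted to $P'$. Apply Lemma 4.1 at the other point $Q$ of $C_1\cap C_3$. It gives $f_{C_1}(Q)=P'$, contradicting injectivity. This proves the claim.

Identify $B$ with $B'$ by $\psi$. By (4.2), we can identify the generic fibres so that $\rho|_N=\rho'|_N$. For every $g\in G$, the element $\rho(g)^{-1}\rho'(g)$ lies in $\mathrm{PGL}_2(K)$ and centralises $\rho(N)$. A four-group is its own centraliser in $\mathrm{PGL}_2$. Hence $\rho(G)=\rho'(G)$.

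### 4.4. The case where $N$ is dihedral of order $2m\ge6$

Fix $\sigma\in\Sigma$. We first show that $\psi_\sigma$ is $G$-equivariant. If $m$ is odd, all reflections are conjugate in $N$. So $G=N\cdot Z_G(\sigma)$, and (4.1) suffices.

If $m$ is even, use the smooth $N$-model $uv=p\,t^2$, where $p$ is a squarefree binary form of degree at least 6. The group $N$ is generated by the maps $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ with $\zeta^m=1$, and by $(u,v)\mapsto(v,u)$. Use the analogous model of $X'$.

Let $z$ be the central involution of $N$. For every reflection $\tau$, these are standard models for $\langle\tau,z\rangle$, with degrees $(0,0,\deg p)$. No fixed point of this four-group lies on the rational curves $\{t=0\}$. If $P$ is the singular point of a fibre, Lemma 4.1 gives $f_{C_\tau}(P)=f(E_P)$, which does not depend on $\tau$. So all the maps $\psi_\tau$ agree at six points and coincide. By (4.1), $\psi_\sigma$ is equivariant.

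For either parity of $m$, identify $B$ with $B'$ by $\psi_\sigma$. Choose coordinates on the two generic fibres such that
$$\rho(\sigma)=\rho'(\sigma)\colon y\mapsto p/y,\qquad \rho(N)=\rho'(N)=\{y\mapsto cy,\ y\mapsto cp/y : c^m=1\}.$$
For $g\in G$, the element $c_g=\rho(g)^{-1}\rho'(g)$ lies in the normaliser of $\rho(N)$ in $\mathrm{PGL}_2(K)$. This normaliser consists of the same maps with $c^{2m}=1$.

If $m$ is even, the maps with $c^m=-1$ exchange the two conjugacy classes of reflections. But $\rho(g)$ exchanges these classes if and only if $\rho'(g)$ does. So $c_g\in\rho(N)$.

If $m$ is odd, our identification of $C_\sigma$ with $C'_\sigma$ agrees with $f_{C_\sigma}$ up to the hyperelliptic involution, which is central. It is therefore $Z_G(\sigma)$-equivariant. For $g\in Z_G(\sigma)$, the element $c_g$ has finite order and fixes $C_\sigma$ pointwise, so $c_g\in\langle\rho(\sigma)\rangle$. Recall that $G=N\cdot Z_G(\sigma)$.

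In both cases $\rho(G)=\rho'(G)$. This proves Theorem B. ∎

## 5. Odd isogenies and involutions

We now construct stable conjugations. We build one variety that is generically an affine space over each of the two surfaces. This follows the pattern of the torsor method of [BCSS]. The isogeny and its dual supply the two rational sections that the method requires.

**Proposition 5.1.** *Two involutions fixing elliptic curves related by an isogeny of odd degree are conjugate in $\mathrm{Cr}_6$.*

*Proof.* Let $\varphi\colon E'\to E$ be the isogeny. Write $E$ as $w^2=p(x)=\prod_{i=1}^3(x-e_i)$, and use primes for $E'$. By Blanc's theorem, we may take the first involution to be
$$L=\mathbb C(x,u),\qquad \sigma(x)=x,\qquad \sigma(u)=v:=p(x)/u,$$
and the second to be the analogous one on $L'=\mathbb C(x',u')$.

Since $\deg\varphi$ is odd, we can number the roots so that $\varphi(e_i',0)=(e_i,0)$. The dual isogeny then sends $(e_i,0)$ to $(e_i',0)$.

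Write $x\circ\varphi=R(x')$. As $\varphi$ is unramified, $R-e_i$ has a simple zero at $e_i'$, a simple pole at $\infty$, and even order elsewhere. Therefore
$$b_i:=R-e_i=(x'-e_i')s_i^2\qquad\text{with } s_i\in\mathbb C(x')^*. \tag{5.1}$$

Consider the rational function field $M=\mathbb C(x,x',u,u_1,u_2,u_3)$, and put
$$v_i=\frac{x-e_i}{(x'-e_i')u_i},\qquad u'=\frac{u}{u_1u_2u_3},\qquad v'=\frac{v}{v_1v_2v_3}.$$
Extend $\sigma$ to $M$ by fixing $x'$ and exchanging $u_i$ with $v_i$. Then $\sigma(u')=v'$ and $u'v'=p'(x')$. So $M$ contains both $L$ and $L'$ equivariantly.

We show that $M$ is generated over $L'$ by four invariant elements. The elements $x,u_1,u_2,u_3$ are algebraically independent generators of $M$ over $L'$. Put $U_i=u_i/s_i-1$ and $V_i=v_i/s_i-1$. By (5.1), $b_i(1+U_i)(1+V_i)=x-e_i$, that is,
$$b_i(U_i+V_i+U_iV_i)=x-R\qquad(i=1,2,3). \tag{5.2}$$
For $j=1,2$ put $\mu_j=U_j/U_3$ and $\nu_j=V_j/V_3$. Subtract the third equation from the $j$th and divide by $U_3V_3$:
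$$\frac{b_j\mu_j-b_3}{V_3}+\frac{b_j\nu_j-b_3}{U_3}=b_3-b_j\mu_j\nu_j\qquad(j=1,2).$$
This is a linear system for $1/V_3$ and $1/U_3$. Its determinant, multiplied by $U_3V_3$, is
$$(b_1U_1-b_3U_3)(b_2V_2-b_3V_3)-(b_2U_2-b_3U_3)(b_1V_1-b_3V_3).$$
As a function of $x,U_1,U_2,U_3$, it has a pole along $U_1=-1$, coming only from the term in $V_1$. So it is nonzero.

Thus $U_3$ and $V_3$ lie in $L'(\mu_1,\mu_2,\nu_1,\nu_2)$, and by (5.2) this field is $M$. Since $\sigma$ exchanges $\mu_j$ and $\nu_j$, the four elements
$$\mu_j+\nu_j,\qquad (u'-v')(\mu_j-\nu_j)\qquad(j=1,2)$$
are invariant generators of $M$ over $L'$. They are algebraically independent, by transcendence degree.

The construction of $M$ is symmetric: exchange primed and unprimed letters, and invert the $u_i$ and $v_i$. Using the dual isogeny, we find that $M$ is also generated over $L$ by four independent invariant elements. So the two involutions are conjugate in $\mathrm{Cr}_6$. ∎

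## 6. Elements of order four

**Proposition 6.1.** *Let $g,g'$ be de Jonquières elements of order $4$. Suppose that their squares fix elliptic curves $E,E'$, on which $g,g'$ act as involutions with fixed points. If there is an equivariant morphism $\varphi\colon E'\to E$ of odd degree $d$, then $g$ and $g'$ are conjugate in $\mathrm{Cr}_8$.*

*Proof.* Regard both elements as actions of $G=\langle g\rangle$, on surfaces $X$ and $X'$, and put $\sigma=g^2$. Choose origins so that $g$ acts as $-1$ on both curves and $\varphi$ is a homomorphism.

**Step 1: normal forms.** An invariant conic bundle induces a double cover $E\to\mathbb P^1$. Its covering involution commutes with $-1$ and differs from it. So it is $P\mapsto T-P$, for one of the three points $T$ of order 2.

Choose a coordinate $x$ on the base that vanishes at the origin of $E$ and satisfies $g(x)=-x$. Then $E$ has equation $w^2=p(x)=(x^2-\alpha^2)(x^2-\beta^2)$, with $g(w)=w$. By Lemma 3.2 we may take
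$$X\colon\ w^2-xz^2=p(x),\qquad g(x,w,z)=(-x,w,iz). \tag{6.1}$$
The substitution $w=x^2+\alpha\beta+xy$ gives
$$z^2=2y(x^2+\alpha\beta)+x\bigl(y^2+(\alpha+\beta)^2\bigr),\qquad g(y)=-y. \tag{6.2}$$
So $y$ defines a second invariant fibration in conics. Its covering involution on $E$ sends $x$ to $\alpha\beta/x$. Replacing $\beta$ by $-\beta$ gives a third, with $x\mapsto-\alpha\beta/x$. Hence all three points $T$ occur for $X$.

We can therefore choose the models (6.1) of $X$ and $X'$ so that $\varphi(T')=T$. Then $x\circ\varphi=R(x')$, where $R$ is an odd function of degree $d$ with $R(0)=0$. In lowest terms $R=R_1/R_0$, with $R_1$ odd of degree $d$ and $R_0$ even of smaller degree.

The ramification points of $x$ are the solutions of $2P=T$. As $d$ is odd, $\varphi$ maps those of $x'$ bijectively onto them. Label the roots so that $R(e')=e$ for $e\in\{\pm\alpha,\pm\beta\}$. As in (5.1),
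$$R_1-eR_0=(x'-e')s_e^2\qquad\text{with } s_e\in\mathbb C[x']. \tag{6.3}$$
Multiplication by $d$ acts as $\pm1$ on 4-torsion. So the dual isogeny, with a suitable sign, gives the same data in the opposite direction, for the same labelling.

Let $L,L'$ be the function fields of $X,X'$. The pullback of $X\to\mathbb P^1$ by $R$ has fixed bisection $E'$, so it is $G$-birational to $X'$ over the base, by Lemma 3.2. This gives an equivariant embedding $L\to L'$. Denote the image of $(x,y,z)$ by $(R,y_0,z_0)$.

**Step 2: a common extension.** Let $M$ be the rational function field in the seven variables $x,x',\lambda$ and $u_e$, for $e\in\{\pm\alpha,\pm\beta\}$. Define $v_e$ by
$$(x'-e')u_ev_e=\lambda(x-e). \tag{6.4}$$
Let $g$ fix $\lambda$, change the signs of $x$ and $x'$, and act by
$$u_e\mapsto u_{-e}\mapsto v_e\mapsto v_{-e}\mapsto u_e\qquad(e=\alpha,\beta).$$
Let $\widetilde M=M(w,z)$ and $\widetilde M'=M(w',z')$ be the function fields over $M$ of the conic (6.1) and of its primed analogue. We claim that they are $G$-isomorphic.

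Put $M_0=M^G$ and $M_1=M^\sigma$. Choose $\theta\in M^*$ with $g\theta=i\theta$, so that $M=M_1(\theta)$. In the invariant coordinates $w$ and $z/\theta$, the conic (6.1) descends to $M_0$, with quaternion class $(x\theta^2,p(x))$.

We have $p(x)=N_{M_1/M_0}(A)$ for $A=(x-\alpha)(x-\beta)$. Also $(x,A)=0$, because $\operatorname{Br}\mathbb C(x)=0$. The projection formula gives
$$(x\theta^2,p(x))=\operatorname{cor}_{M_1/M_0}(\theta^2,A).$$
The same formula holds with primes. By (6.4), $A/A'=\lambda^{-2}N_{M/M_1}(u_\alpha u_\beta)$, so $(\theta^2,A)=(\theta^2,A')$. The two conics are thus isomorphic over $M_0$, which proves the claim.

The construction is symmetric under inverting $\lambda,u_e,v_e$. So it now suffices to show that $\widetilde M'$ is generated over $L'$ by six invariant elements.

**Step 3: an intersection of two quadrics.** By (6.4), $\widetilde M'$ is the function field of the cone $W\subset\mathbb A^8_{L'}$ defined by the pencil of quadrics
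$$\sum_e c_e(x'-e')u_ev_e=0,\qquad\text{where } \sum_e c_e=\sum_e e\,c_e=0.$$
Equivalently, $W$ is given by $(x'-e')u_ev_e=\xi_1-e\xi_0$ for all $e$. It is geometrically integral, being flat over the $(\xi_0,\xi_1)$-plane with geometrically integral generic fibre. The general quadric of the pencil is nondegenerate. At a point with all coordinates nonzero, the two equations have independent differentials.

By Galois descent, $W$ comes from an intersection of two quadrics $W_0\subset\mathbb A^8_k$, where $k=L'^G$. Its $k$-points are the pairs $(u_\alpha,u_\beta)\in L'\times L'$ such that
$$(x'-e')\,u_e\,\sigma(u_e)=\xi_1-e\xi_0\qquad(e=\alpha,\beta) \tag{6.5}$$
for some $\xi_0\in k$ and $\xi_1\in x'k$. By (6.3), $(s_\alpha,s_\beta)$ is such a point, and all its coordinates on $W$ are nonzero. We must show that $W_0$ is $k$-rational.

**Step 4: a line through this point.** Let $Q$ be the smooth conic over $L'$ obtained by putting $y=y_0$ in (6.2). The semilinear action $(x,z)\mapsto(-x,iz)$ descends $Q$ to $k$, and $(R,z_0)$ is a $k$-point. Parametrise this conic by $(t_0:t_1)\in\mathbb P^1_k$, with that point at $(1:0)$.

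Then $x=\xi_1/\xi_0$ for coprime binary quadratic forms $\xi_0,\xi_1$, with coefficients in $k$ and $x'k$ respectively. Scale them so that $\xi_0(1,0)=R_0$ and $\xi_1(1,0)=R_1$.

For $e=\alpha,\beta$, the two points of $Q$ with $x=e$ have
$$z=\pm\sqrt e\,(y_0+\alpha+\beta).$$
They are defined over $L'$ and are exchanged by $\sigma$. So $\xi_1-e\xi_0$ is proportional to $\ell_e\,\sigma(\ell_e)$ for a linear form $\ell_e\in L'[t_0,t_1]$. Normalise it by $\ell_e(1,0)=s_e$. By (6.3), the factor of proportionality is then $x'-e'$.

Thus $(\ell_\alpha,\ell_\beta)$ satisfies (6.5) identically. Since $\xi_1/\xi_0$ is nonconstant, it parametrises a $k$-line in $\mathbb P(W_0)$ through our point.

**Step 5: projection from the line.** Extend $t_0,t_1$ to linear coordinates over $k$ in which the line is $t_2=\dots=t_7=0$. The equations of $W_0$ become
$$t_0A_j+t_1B_j+C_j=0\qquad(j=1,2),$$
with $A_j,B_j$ linear and $C_j$ quadratic in $t_2,\dots,t_7$. The forms $A_1,A_2$ are the differentials at our point, so they are independent.

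If $A_1B_2=A_2B_1$, then $B_j=cA_j$ for a constant $c$. Every quadric of the pencil would then be degenerate, which is false. So we can solve for $t_0$ and $t_1$, and $k(W_0)=k(t_2,\dots,t_7)$. Hence $\widetilde M'=L'(t_2,\dots,t_7)$ with the $t_i$ invariant. ∎

## 7. Cyclic groups

Let $h$ be an automorphism of a curve of genus 1. Its *multiplier* $\zeta$ is its eigenvalue on the holomorphic 1-form. An equivariant nonconstant morphism preserves the multiplier. If $\zeta\ne\pm1$, then $h$ has a fixed point, and the pair is isomorphic to $(\mathbb C/\mathbb Z[\zeta],\zeta)$. We obtain:

$(*)$ *Two curves of genus $1$ with automorphisms of multiplier different from $\pm1$ are equivariantly isomorphic if they are related by an equivariant nonconstant morphism.*

### Proof of Theorem D

By Lemma 3.1, $F(g)$ is empty or is a single curve with inertia group of order 2. The condition is therefore necessary, by Theorem A.

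Conversely, assume the condition. Suppose that $F(g)$ is empty, or has genus at least 2, or has genus 1 with multiplier different from $\pm1$. Then $F(g)\cong F(g')$, by Hurwitz's formula or $(*)$, and Blanc's theorem shows that $g$ and $g'$ are conjugate in $\mathrm{Cr}_2$.

If the multiplier is $-1$, then $g$ has order 4 and Proposition 6.1 applies. If it is $1$, then $g$ acts on $F(g)$ by a translation. This translation commutes with the covering involution of the bisection, so it has order at most 2. Order 2 is the excluded translation type. Otherwise $g$ is an involution, and Proposition 5.1 applies. ∎

### Proof of Corollary E

An involution that is not de Jonquières fixes a curve of genus 3 or 4 [BB]. So the classification follows from Theorems A, B and D, together with Blanc's theorem.

For odd $d$, the curves $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $\mathbb C/(\mathbb Z+d\tau\mathbb Z)$ are related by an isogeny of degree $d$. Since $j(d\tau)\to\infty$, infinitely many isomorphism classes arise. ∎

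### The exceptional groups

The proof of Theorem D identifies the exceptional de Jonquières groups. The cyclic groups that are not de Jonquières form the 29 families of [Bl, Table 1]. Taking powers of the listed generators shows that every family other than
$$\#3,\ \#5,\ \#7,\ \#8,\ \#9,\ \#12,\ \#17,\ \#19,\ \#21,\ \#22$$
contains one of the automorphisms of Lemma 3.3, and so is not exceptional. In #19, #21 and #22, the generator acts on each fixed elliptic curve with a fixed point and with order at least 3. These three are not exceptional either. What remains is the following list.

| Order of $G$ | Order of $I_E$ | Action of a generator on $E$ | Family |
|---|---|---|---|
| 2 | 2 | identity | de Jonquières |
| 4 | 2 | $-1$ | de Jonquières |
| 4 | 2 | translation of order 2 | de Jonquières |
| 3, 4, 5, 6 | order of $G$ | identity | #3, #5, #7, #17 |
| 6 | 3 | $-1$ | #8 |
| 6 | 2 | translation of order 3 | #9 |
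| 6 | 3 | translation of order 2 | #12 |

### Proof of Theorem C

Conditions (2) and (3) are equivalent by Blanc's theorem, and they imply (1).

Assume (1), and choose generators $g,g'$ that correspond under a stable conjugation. If $F(g)$ has a component of genus at least 2, Theorem B gives (2). Otherwise, since $G$ is not exceptional, every component of $F(g)$ has genus 1 and multiplier different from $\pm1$. Theorem A and $(*)$ then give (3). This includes the case where $F(g)$ is empty.

Finally, let $G$ be exceptional. By Theorem A, each component of $F(g')$ is the quotient of a component of $F(g)$ by a finite group of translations, with the induced action. So there are only countably many possibilities for $F(g')$. By Blanc's theorem, there are only countably many for the conjugacy class of $G'$. ∎
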